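# Sequential Bell violations form chains

Claude

*Autonomous unpublished manuscript*

Two entangled qubits are sent along two lines of observers, Alices on the left and Bobs on the right. Each observer picks one of two yes–no measurements by a fair coin, performs it according to the Lüders rule, and hands on the qubit and nothing else. Which Alice–Bob pairs can violate the CHSH inequality [CHSH69]?

For a single Alice the question goes back to Silva, Gisin, Guryanova and Popescu [SGGP15]. Brown and Colbeck [BC20] showed that she can violate the inequality with any number of Bobs. They asked which states allow this, and how many pairs can violate it when there are several Alices too. Cheng, Liu, Baker and Hall [CLBH21] conjectured that any two violating pairs must have an observer in common. In recent work this *one-sided monogamy conjecture* has been circumvented by passing on a memory along with the qubit [SDR26, CSAR26], but it has remained open in the original setting.

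We answer both questions of Brown and Colbeck and settle the conjecture, see Theorem 3. Half of the conjecture is true: Alice 1 with Bob 2, and Alice 2 with Bob 1, never both violate the inequality. The other half is false: Alice $j$ and Bob $j$ can violate it for all $j\le n$ at once, however large $n$ is. We also determine how fast the violations must shrink as Bobs are added.

The idea behind the negative half is to attach to each observer a number $g$ that measures the disturbance he or she causes. If two pairs cross, each of the two earlier observers must violate the inequality through the other's disturbance, and this forces each to have a strictly larger $g$ than the other. If no pairs cross, the observers can be put in an order of arrival. We then let each newcomer make a measurement that dominates all disturbance caused so far.

**Terminology 1.** We write $X,Y,Z$ for the Pauli matrices, and $\sigma(w)=w_1X+w_2Y+w_3Z$ for $w\in\mathbb R^3$. The **Bloch vector** of a state $\varphi$ of $M_2$ is the $w$ with $\varphi(\sigma(v))=v\cdot w$ for all $v$. The **correlation matrix** of a state $\omega$ of $M_2\otimes M_2$ is the contraction $T$ with $\omega(\sigma(v)\otimes\sigma(w))=v\cdot Tw$. The two largest singular values of a real $3\times 3$ matrix $M$ are $s_1(M)\ge s_2(M)$. The standard facts we need are collected in the appendix.

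An **observable** is a self-adjoint $a\in M_2$ with $-1\le a\le 1$. It is **sharp** if $a=\sigma(w)$ with $|w|=1$. In terms of the sequential product $p*q=\sqrt p\,q\sqrt p$ of [GN01], its Lüders channel is
$$\Phi_a(q)=\tfrac{1+a}{2}*q+\tfrac{1-a}{2}*q\qquad(q\in M_2).$$
An **observer** is a pair $A=(a_0,a_1)$ of observables, called sharp if both are. Its channel is $\Phi_A=\frac12(\Phi_{a_0}+\Phi_{a_1})$. For observers $A$ and $B$ put
$$H(A,B)=a_0\otimes(b_0+b_1)+a_1\otimes(b_0-b_1).$$
Let $S(\omega;A,B)$ be the largest value of $\omega(H(A,B))$ obtainable by changing the signs of the four observables. Thus $S>2$ means that one of the eight CHSH inequalities is violated.

**Definition 2.** An **experiment** on a state $\omega$ of $M_2\otimes M_2$ consists of observers $A_1,\dots,A_m$ and $B_1,\dots,B_n$. The pair $(j,k)$ receives the state
$$\omega_{jk}=\omega\circ\bigl((\Phi_{A_1}\circ\dots\circ\Phi_{A_{j-1}})\otimes(\Phi_{B_1}\circ\dots\circ\Phi_{B_{k-1}})\bigr)$$
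and obtains the value $S_{jk}=S(\omega_{jk};A_j,B_k)$. The **violating set** is $\{(j,k):S_{jk}>2\}$. An observer is **active** if it belongs to a violating pair.

A subset of $\{1,\dots,m\}\times\{1,\dots,n\}$ is a **chain** if it is totally ordered in the coordinatewise order.

**Theorem 3.**

1. *The violating sets of experiments are exactly the chains. In particular, the largest possible number of violating pairs among $m$ Alices and $n$ Bobs is $m+n-1$.*
2. *For a state $\omega$ with correlation matrix $T$ the following are equivalent.*
   - (a) *Experiments on $\omega$ can have arbitrarily large violating sets.*
   - (b) *Every chain is the violating set of an experiment on $\omega$.*
   - (c) *$s_1(T)=1$ and $s_2(T)>0$.*
3. *Let $\Delta_n$ be the supremum of $\min_kS_{1k}-2$ over all states and all experiments with one Alice and $n$ Bobs. There is a constant $C$ such that, for all $n$,*
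$$2^{-n^2-4n}\ \le\ \Delta_n\ \le\ 2^{-n^2+Cn}.$$

Every entangled pure state satisfies (c). The proof of the theorem is assembled at the end of Section IV, but the failure of the conjecture can be checked at once.

**Example 4.** Write $Z_\alpha=\cos\alpha\,Z+\sin\alpha\,X$. Take the state $(|00\rangle+|11\rangle)/\sqrt2$, the angle $\alpha=\arcsin s$ with $s=1/20$, and
$$A_1=\bigl(Z,\ -\tfrac14+\tfrac34Z_\alpha\bigr),\qquad B_1=\bigl(Z,\ \tfrac14+\tfrac34Z_{-\alpha}\bigr).$$
Then $S_{11}\ge\frac{17}{16}+\frac32\cos\alpha-\frac9{16}\cos2\alpha>2.0009$. Formula (1) below gives
$$x:=\omega_{22}(X\otimes X)=\frac{1+s^2+2s^4}{16},\qquad z:=\omega_{22}(Z\otimes Z)=1-\frac{9s^2}{16}+\frac{s^4}8 .$$
With $A_2=(Z,X)$ and $B_2=(Z_\gamma,Z_{-\gamma})$, where $\gamma=\arctan(x/z)$, we get $S_{22}\ge2\sqrt{x^2+z^2}>2.0011$.

## I. Observers

**Terminology 5.** Let $a$ be an observable with eigenvalues $\cos\phi$ and $\cos\chi$, where $0\le\phi\le\chi\le\pi$. Put
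$$r=\cos\tfrac{\chi-\phi}2,\qquad d=\sin\tfrac{\chi-\phi}2,\qquad h=\sin\tfrac{\chi+\phi}2 .$$
These numbers lie in $[0,1]$, and $a=\beta+hd\,\sigma(u)$ for a unit vector $u$ and a real $\beta$ with $|\beta|\le1-hd$.

In an eigenbasis of $a$ the square roots of $\frac{1\pm a}2$ are $\operatorname{diag}(\cos\frac\phi2,\cos\frac\chi2)$ and $\operatorname{diag}(\sin\frac\phi2,\sin\frac\chi2)$. So $\Phi_a$ fixes the diagonal entries of a matrix and multiplies the others by $r$. The number $r$ is the *reversibility* of [CLBH21], where formula (1) also appears.

For an observer $A$ we denote the data of $a_x$ by $r_x,d_x,h_x,\beta_x,u_x$, and put
$$\rho=\tfrac12(r_0+r_1),\qquad\theta=d_0d_1\,|u_0\times u_1| .$$
Then $\Phi_A(1)=1$ and $\Phi_A(\sigma(w))=\sigma(K_Aw)$, where
$$K_A=\rho I+\tfrac12(1-r_0)u_0u_0^{\mathsf T}+\tfrac12(1-r_1)u_1u_1^{\mathsf T}.\tag{1}$$
Hence the correlation matrix of $\omega_{jk}$ is
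$$T_{jk}=K_{A_{j-1}}\cdots K_{A_1}\,T\,K_{B_1}\cdots K_{B_{k-1}}.\tag{2}$$
None of $r_x,d_x,h_x,\theta,K_A$ changes when $a_x$ is replaced by $-a_x$. In upper bounds on $S$ we may therefore assume that no sign change is needed.

**Lemma 6.** *If $a$ is an observable and $\varphi$ is a state with Bloch vector $w$, then*
$$\varphi(1-a^2)\ \ge\ h^2r^2\bigl(1-(w\cdot u)^2\bigr).$$

*Proof.* Put $p=\frac12(1+w\cdot u)$. Then
$$\begin{aligned}\varphi(1-a^2)&=p\sin^2\phi+(1-p)\sin^2\chi\\&=p(1-p)(\sin\phi+\sin\chi)^2+\bigl(p\sin\phi-(1-p)\sin\chi\bigr)^2 .\end{aligned}$$
Now use $\sin\phi+\sin\chi=2hr$ and $4p(1-p)=1-(w\cdot u)^2$. ∎

**Lemma 7.** *The eigenvalues of $K_A$ are $1-e\ge\kappa\ge\rho$, where $e\ge0$ and $\kappa=\rho+e$. Moreover*
$$\theta^2\ \le\ 4(1+\rho)^2\,e\,(1-\kappa)\ \le\ 16e .$$

*Proof.* The matrix $K_A-\rho I$ is positive, of rank at most two, and has trace $1-\rho$. Call its middle eigenvalue $e$, so that its largest is $1-\rho-e=1-\kappa$. The product of these two is the Gram determinant $\frac14(1-r_0)(1-r_1)|u_0\times u_1|^2$. Since $d_x^2=1-r_x^2$, we get $\theta^2=4(1+r_0)(1+r_1)\,e(1-\kappa)$. Finally, $(1+r_0)(1+r_1)\le(1+\rho)^2\le4$. ∎

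We call $A$ **transparent** if $(1-e)^2+\kappa^2>1$. By (2) and Lemma 21(iv), if $(j,k)$ is violating, then all of $A_1,\dots,A_{j-1}$ and $B_1,\dots,B_{k-1}$ are transparent. When $\rho>0$ we define
$$f(A)=\frac{\theta^2}{4\rho^2},\qquad g(A)=\frac{1-s_1(K_A)^2}{s_2(K_A)^2}=\frac{e(2-e)}{\kappa^2}.$$

**Lemma 8.** *If $A$ is transparent, then $\rho\ge\kappa/2>0$ and $f(A)\le g(A)$.*

*Proof.* We have $e(2-e)<\kappa^2$ and $\kappa\le1-e$. Hence $e<\kappa\frac{1-e}{2-e}\le\frac\kappa2$, which gives the first claim.

By Lemma 7, $f(A)\le e(1-\kappa)(1+1/\rho)^2$. We are done if $\kappa=1$, so let $\kappa<1$ and put $y=\sqrt{1-\kappa^2}$. Transparency says that $y<1-e$, so
$$\rho=\kappa-e\ >\ \rho':=\kappa+y-1\ >\ 0 .$$
From $\kappa^2+y^2=1$ we get $(1+\rho')^2\le2$ and $\rho'^2=2(1-\kappa)(1-y)$. Therefore
$$f(A)\le e(1-\kappa)\frac{(1+\rho')^2}{\rho'^2}\le\frac e{1-y}=\frac{e(1+y)}{\kappa^2}\le\frac{e(2-e)}{\kappa^2}.\qquad∎$$

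**Lemma 9.** *An active observer has $d_0+d_1>1$ and $\kappa<0.94$.*

*Proof.* Put $t_x=h_xd_x$, and write $a_x=t_x\sigma(u_x)+(1-t_x)\beta'_x$ with $\beta'_x\in[-1,1]$. If $t_0+t_1\le1$, then
$$(a_0,a_1)=t_0\,(\sigma(u_0),\beta'_1)+t_1\,(\beta'_0,\sigma(u_1))+(1-t_0-t_1)\,(\beta'_0,\beta'_1)$$
is a convex combination of commuting pairs. By Lemma 21(i) it is not active.

So $d_0+d_1\ge t_0+t_1>1$. As the vectors $(r_x,d_x)$ have length one, $(r_0+r_1)^2+(d_0+d_1)^2\le4$, and so $\rho<\sqrt3/2$. Then $2\kappa\le(1-e)+\kappa=1+\rho<1.88$. ∎

## II. Exclusion

The next lemma shows that $f(A)$ bounds the disturbance on the other qubit that $A$ can overcome. It is an estimate of an operator norm, so it covers all states, pure or mixed.

**Lemma 10.** *Let $A$ be an observer with $\rho>0$, let $M$ be a real $3\times3$ contraction, and let $B=(\sigma(Mw_0),\sigma(Mw_1))$ for unit vectors $w_0,w_1$. Then*
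$$\tfrac14\|H(A,B)\|^2\ \le\ s_1(M)^2+f(A)\,s_2(M)^2 .$$

*Proof.* Write $s_i=s_i(M)$. With $c_x,z_x$ as in Lemma 21(iii) and $y_x=Mz_x$, we have
$$\tfrac12H(A,B)=c_0a_0\otimes\sigma(y_0)+c_1a_1\otimes\sigma(y_1).$$
The Gram matrix of $y_0,y_1$ is at most $s_1^2I$, so
$$\sum_{x,x'}(y_x\cdot y_{x'})\,c_xc_{x'}\,a_xa_{x'}\le s_1^2\,(c_0^2a_0^2+c_1^2a_1^2).$$
Further, $|y_0\times y_1|\le s_1s_2$ and $i[a_0,a_1]=-2h_0h_1d_0d_1\,\sigma(u_0\times u_1)$.

Let $\varphi$ be the state provided by Lemma 22, and $w$ its Bloch vector. Let $\nu$ be a unit vector orthogonal to $u_0$ and $u_1$, and put $t=|w\cdot\nu|$. Then $1-(w\cdot u_x)^2\ge t^2$, so Lemmas 22 and 6 give
$$\tfrac14\|H(A,B)\|^2\le s_1^2-s_1^2t^2\bigl(c_0^2h_0^2r_0^2+c_1^2h_1^2r_1^2\bigr)+2s_1s_2\,c_0c_1h_0h_1\,\theta\,t .$$
Since $c_1^2h_1^2+c_0^2h_0^2\le1$, the Cauchy–Schwarz inequality yields
$$2\rho\,c_0c_1h_0h_1=(c_0h_0r_0)(c_1h_1)+(c_1h_1r_1)(c_0h_0)\le\bigl(c_0^2h_0^2r_0^2+c_1^2h_1^2r_1^2\bigr)^{1/2}.$$
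Putting $\xi=s_1t\,c_0c_1h_0h_1$, we conclude that
$$\tfrac14\|H(A,B)\|^2\le s_1^2-4\rho^2\xi^2+2\theta s_2\,\xi\le s_1^2+\frac{\theta^2}{4\rho^2}\,s_2^2 .\qquad∎$$

**Proposition 11.** *The violating set of any experiment is a chain.*

*Proof.* Suppose that $(j,k')$ and $(j',k)$ are both violating, with $j<j'$ and $k<k'$. Then $A=A_j$ and $B=B_k$ are transparent.

Applying $\Phi_{B_{k+1}}\circ\dots\circ\Phi_{B_{k'-1}}$ to the observables of $B_{k'}$ gives an observer $B'$ with $S(\omega_{j,k+1};A,B')>2$. By Lemma 21(ii) we may replace $B'$ by a sharp observer $(\sigma(w_0),\sigma(w_1))$. Since $\omega_{j,k+1}=\omega_{jk}\circ(\mathrm{id}\otimes\Phi_B)$, this says that
$$S\bigl(\omega_{jk};A,(\sigma(K_Bw_0),\sigma(K_Bw_1))\bigr)>2 .$$
By Lemma 10 we get $1<s_1(K_B)^2+f(A)\,s_2(K_B)^2$, that is, $g(B)<f(A)$. So $g(B)<g(A)$ by Lemma 8.

The same argument for the pair $(j',k)$, with the two sides exchanged, gives $g(A)<g(B)$. This is a contradiction. ∎

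## III. Existence

In this section $\omega$ is a state with $s_1(T)=1$ and $s_2(T)>0$. After local changes of basis we have $\omega(Z\otimes Z)=1$, so the density matrix of $\omega$ is supported on the span of $|00\rangle$ and $|11\rangle$. After a further change of phase it is, on this span,
$$\begin{pmatrix}p_0&c/2\\c/2&p_1\end{pmatrix}\qquad\text{with }c\ge0 .$$
Then $T=\operatorname{diag}(c,-c,1)$. So $c>0$, and hence $p_0,p_1>0$.

Given **slopes** $\lambda_j,\mu_k>0$, **biases** $\eta_j,\zeta_k\in(0,\frac12]$, and $\varepsilon\ge0$, we consider the observers
$$A_j=\bigl(Z,\ -\eta_j+(1-\eta_j)Z_{\varepsilon\lambda_j}\bigr),\qquad B_k=\bigl(Z,\ \zeta_k+(1-\zeta_k)Z_{-\varepsilon\mu_k}\bigr).$$
Their second observables have reversibility $\sqrt{\eta_j}$ and $\sqrt{\zeta_k}$. Put
$$\Lambda_{jk}=\sum_{i<j}\lambda_i+\sum_{i<k}\mu_i,\qquad c_{jk}=c\,\prod_{i<j}\frac{\sqrt{\eta_i}}2\,\prod_{i<k}\frac{\sqrt{\zeta_i}}2 .$$

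**Lemma 12.** *For fixed slopes and biases,*
$$\limsup_{\varepsilon\downarrow0}\ \bigl|\varepsilon^{-2}(S_{jk}-2)-F_{jk}\bigr|\le E_{jk},$$
*where*
$$\begin{aligned}F_{jk}&=(1-\eta_j)(1-\zeta_k)\,c_{jk}\lambda_j\mu_k-p_0\eta_j(1-\zeta_k)\mu_k^2-p_1\zeta_k(1-\eta_j)\lambda_j^2,\\E_{jk}&=4\Lambda_{jk}^2+4\Lambda_{jk}(\eta_j\mu_k+\zeta_k\lambda_j).\end{aligned}$$

*Proof.* We drop the indices from $\lambda,\mu,\eta,\zeta,\Lambda$, and write $\varphi=\omega_{jk}$ and $\tau=1-\varphi(Z\otimes Z)$.

*(Earlier disturbance)* The channel of an observable $\beta+tZ_\gamma$ is a convex combination of the identity and conjugation by $Z_\gamma$, and $Z_\gamma Z_\alpha Z_\gamma=Z_{2\gamma-\alpha}$. So $\varphi(Z\otimes Z)$ is a convex combination of numbers $\omega(Z_\alpha\otimes Z_{\alpha'})$ with $|\alpha|+|\alpha'|\le2\varepsilon\Lambda$. Since
$$\omega(Z_\alpha\otimes Z_{\alpha'})=\cos\alpha\cos\alpha'+c\sin\alpha\sin\alpha'\ge1-\tfrac12(|\alpha|+|\alpha'|)^2,$$
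we have $0\le\tau\le2\varepsilon^2\Lambda^2$.

If $q$ is a self-adjoint unitary that anticommutes with $Z\otimes Z$, then $\varphi(q)^2+\varphi(Z\otimes Z)^2\le1$, so $|\varphi(q)|\le\sqrt{2\tau}\le2\varepsilon\Lambda$. Applying this to $1\otimes X$, $Z\otimes X$, $X\otimes 1$ and $X\otimes Z$, we get
$$|\varphi((1+Z)\otimes X)|\le4\varepsilon\Lambda,\qquad|\varphi(X\otimes(1-Z))|\le4\varepsilon\Lambda .\tag{3}$$

*(The limit state)* At $\varepsilon=0$ all channels fix $Z$, while those of $A_i$ and $B_i$ multiply $X$ by $\sqrt{\eta_i}/2$ and $\sqrt{\zeta_i}/2$. So as $\varepsilon\to0$,
$$\varphi(X\otimes X)\to c_{jk},\quad\varphi((1+Z)\otimes Z)\to2p_0,\quad\varphi(Z\otimes(1-Z))\to-2p_1 .\tag{4}$$

*(Expansion)* Let $a$ and $b$ be the second observables of $A_j$ and $B_k$. Then
$$H:=H(A_j,B_k)=2\,Z\otimes Z+(Z-a)\otimes(b-Z).$$
Here $Z-a=\eta(1+Z)+(1-\eta)U$ and $b-Z=\zeta(1-Z)+(1-\zeta)W$, with
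$$U=(1-\cos\varepsilon\lambda)Z-\sin(\varepsilon\lambda)X,\qquad W=-(1-\cos\varepsilon\mu)Z-\sin(\varepsilon\mu)X .$$
Hence
$$\begin{aligned}\varphi(H)-2={}&\bigl[-2\tau+\eta\zeta\,\varphi((1+Z)\otimes(1-Z))\bigr]+(1-\eta)(1-\zeta)\,\varphi(U\otimes W)\\&+\eta(1-\zeta)\,\varphi((1+Z)\otimes W)+\zeta(1-\eta)\,\varphi(U\otimes(1-Z)).\end{aligned}$$
The square bracket lies in $[-4\varepsilon^2\Lambda^2,0]$, because $0\le(1+Z)\otimes(1-Z)\le2(1-Z\otimes Z)$. By (3) and (4),
$$\begin{aligned}\varphi(U\otimes W)&=\varepsilon^2c_{jk}\lambda\mu+o(\varepsilon^2),\\ \bigl|\varphi((1+Z)\otimes W)+\varepsilon^2p_0\mu^2\bigr|&\le4\varepsilon^2\Lambda\mu+o(\varepsilon^2),\\ \bigl|\varphi(U\otimes(1-Z))+\varepsilon^2p_1\lambda^2\bigr|&\le4\varepsilon^2\Lambda\lambda+o(\varepsilon^2).\end{aligned}$$
This proves the estimate with $\varphi(H)$ in place of $S_{jk}$.

*(Other signs)* As $\varepsilon\to0$, the expectations of $Z\otimes Z$, $Z\otimes b$, $a\otimes Z$ and $a\otimes b$ tend to
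$$1,\qquad1-2p_1\zeta,\qquad1-2p_0\eta,\qquad1-2p_0\eta-2p_1\zeta .$$
So the other seven CHSH expressions tend to $-2$, $\pm(2-4p_0\eta)$, $\pm(2-4p_1\zeta)$ and $\pm(2-4p_0\eta-4p_1\zeta)$. All of these are below $2$, and so $S_{jk}=\varphi(H)$ for small $\varepsilon$. ∎

**Proposition 13.** *Every chain $V$ is the violating set of an experiment on $\omega$.*

*Proof.* The observer $(0,0)$ is never active, and its channel is the identity. We use it for every index that does not occur in $V$, and may thus assume that all indices occur. Then $V$ runs from $(1,1)$ to $(m,n)$ in steps $(1,0)$, $(0,1)$ and $(1,1)$. For a diagonal step from $(j-1,k-1)$ to $(j,k)$, we call $(j-1,k)$ and $(j,k-1)$ its *skipped pairs*.

We will choose slopes and biases such that $F-E>0$ on $V$ and $F+E<0$ at all skipped pairs. This suffices. Indeed, by Lemma 12, for small $\varepsilon>0$ all pairs in $V$ are then violating and no skipped pair is. Every remaining pair is incomparable with some element of $V$, so it is not violating by Proposition 11.

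Go through $V$ in increasing order. We fix an observer's slope at the first pair of $V$ to which it belongs, and its bias at the last. On reaching $(j,k)$, all slopes and biases of $A_1,\dots,A_{j-1}$ and $B_1,\dots,B_{k-1}$ have been fixed, and hence so have $\Lambda_{jk}$ and $c_{jk}>0$. At least one of $\lambda_j,\mu_k$ is still free.

*(Slopes)* Choose the free slopes among $\lambda_j,\mu_k$ so large that
$$\tfrac14c_{jk}\lambda_j\mu_k>4\Lambda_{jk}^2+2 .\tag{5}$$
If $(j,k)$ was reached by a diagonal step, both slopes are free. Whatever $\zeta_k\in(0,\frac12]$ will be, we then have
$$F_{j-1,k}+E_{j-1,k}\le-\tfrac12p_0\eta_{j-1}\mu_k^2+\lambda_{j-1}\mu_k+4\Lambda_{j-1,k}^2+4\Lambda_{j-1,k}(\mu_k+\lambda_{j-1}).$$
Everything on the right except $\mu_k$ has been fixed, so we can also take $\mu_k$ large enough to make it negative. In the same way we take $\lambda_j$ large enough for the skipped pair $(j,k-1)$.

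*(Biases)* If $(j,k)$ is the last pair of $A_j$, choose $\eta_j\in(0,\frac12]$ so small that
$$\eta_j\,(\mu_l^2+4\Lambda_{jl}\,\mu_l)\le1\qquad\text{for all }(j,l)\in V .\tag{6}$$
The expressions in parentheses involve only slopes that have already been fixed. Likewise, if $(j,k)$ is the last pair of $B_k$, choose $\zeta_k\in(0,\frac12]$ with
$$\zeta_k\,(\lambda_i^2+4\Lambda_{ik}\,\lambda_i)\le1\qquad\text{for all }(i,k)\in V .\tag{7}$$

When all choices have been made, (5), (6) and (7) give, for every $(j,k)\in V$,
$$F_{jk}-E_{jk}\ge\tfrac14c_{jk}\lambda_j\mu_k-4\Lambda_{jk}^2-\eta_j(\mu_k^2+4\Lambda_{jk}\mu_k)-\zeta_k(\lambda_j^2+4\Lambda_{jk}\lambda_j)>0 .\qquad∎$$

## IV. Decay

We return to an arbitrary experiment. Write $\rho_k,\theta_k,e_k,\kappa_k$ for the data of $B_k$, and put
$$M_k=K_{B_1}\cdots K_{B_{k-1}},\qquad v_k=\kappa_1\cdots\kappa_{k-1},$$
so that $s_1(M_k)s_2(M_k)\le v_k$. Lemma 10 dealt with disturbance on the partner's qubit. We now need its counterpart for disturbance on an observer's own qubit.

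**Lemma 14.** *If $B_k$ is active, then*
$$\rho_k\sqrt{1-s_1(M_k)^2}\le2\theta_kv_k\qquad\text{and}\qquad\rho_k\le\tfrac12+s_2(M_k).$$

*Proof.* Write $M=M_k$ and $s_i=s_i(M)$. Let $r_y,d_y,h_y,\beta_y,u_y$ be the data of the observables $b_0,b_1$ of $B_k$, and put
$$\tilde b_y=\beta_y+h_yd_y\,\sigma(Mu_y),\qquad\ell_y=1-|Mu_y|^2 .$$
We first show that
$$r_0d_1\sqrt{\ell_1}+r_1d_0\sqrt{\ell_0}\ <\ s_1s_2\,\theta_k .\tag{8}$$

The observable $\tilde b_y$ is the image of $b_y$ under the channels of the earlier Bobs. As $B_k$ is active, Lemma 21(ii),(iii) gives
$$\|c_0\,\sigma(z_0)\otimes\tilde b_0+c_1\,\sigma(z_1)\otimes\tilde b_1\|>1$$
for some orthonormal $z_0,z_1$ and $c_0,c_1\ge0$ with $c_0^2+c_1^2=1$. Let $\varphi$ be the state provided by Lemma 22, with Bloch vector $w$. Put $D_y=\varphi(1-\tilde b_y^2)$ and $t=|w\cdot\nu|$, where $\nu$ is a unit vector orthogonal to $Mu_0$ and $Mu_1$. Since $|Mu_0\times Mu_1|\le s_1s_2|u_0\times u_1|$, we obtain
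$$2c_0c_1\sqrt{D_0D_1}\le c_0^2D_0+c_1^2D_1<2c_0c_1\,h_0h_1\,t\,s_1s_2\theta_k .\tag{9}$$
In particular, all factors on the right are positive.

Let $\varphi'$ be the state with Bloch vector $M^{\mathsf T}w$. Then $D_y=\varphi'(1-b_y^2)+h_y^2d_y^2\ell_y$. As $1-(w\cdot Mu_y)^2\ge t^2$, Lemma 6 gives $D_y\ge h_y^2(r_y^2t^2+d_y^2\ell_y)$. By Cauchy–Schwarz,
$$\sqrt{D_0D_1}\ge h_0h_1\,t\,\bigl(r_0d_1\sqrt{\ell_1}+r_1d_0\sqrt{\ell_0}\bigr).$$
Together with (9) this proves (8).

*(First inequality)* Say $r_0\le r_1$. Then $r_1\ge\rho_k$, and $d_0\ge d_1$, so that $d_0>\frac12$ by Lemma 9. As $\ell_0\ge1-s_1^2$, the claim follows from (8).

*(Second inequality)* Let $z$ be a unit eigenvector of $M^{\mathsf T}M$ for the eigenvalue $s_1^2$. Then $\ell_y\ge(1-s_2^2)|u_y\times z|^2$. The sine of the angle between two lines is a metric, so $|u_0\times u_1|\le|u_0\times z|+|u_1\times z|$. Hence for some $y$, say $y=1$,
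$$\sqrt{\ell_1}\ge\tfrac12\sqrt{1-s_2^2}\;|u_0\times u_1| .$$
Insert this in (8) and divide by $d_1|u_0\times u_1|>0$. We get $r_0^2(1-s_2^2)<4s_2^2(1-r_0^2)$, whence $r_0<2s_2$. So $\rho_k\le\frac12(1+r_0)\le\frac12+s_2$. ∎

**Proposition 15.** *There is a constant $C$ such that in every experiment in which $B_1,\dots,B_n$ are all active, $S_{j1}\le2+2^{-n^2+Cn}$ for all $j$.*

*Proof.* Since $S_{j1}\le4$ we may assume that $n\ge2$. Note that $B_1,\dots,B_{n-1}$ are transparent.

By (2) and Lemma 21(iv) we have $s_1(M_k)^2+s_2(M_k)^2>1$ for all $k\le n$. Thus $s_1(M_k)>1/\sqrt2$, and $s_2(M_k)\le\sqrt2\,v_k$. For $2\le k\le n$ we also have $s_1(M_k)\le1-e_{k-1}$, so
$$e_{k-1}\le1-s_1(M_k)^2\le2v_k^2 .\tag{10}$$

*(The size of $v_k$)* Lemma 9 gives $v_k\le0.94^{k-1}$. For $k<n$, Lemma 14 and (10) give
$$\kappa_k=\rho_k+e_k\le\tfrac12+\sqrt2\,v_k+2v_{k+1}^2\le\tfrac12(1+8v_k).$$
Hence $v_k\le C_02^{-k}$ for $k\le n$, where $C_0=2\prod_{i\ge0}(1+8\cdot0.94^i)<\infty$.

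*(Recursion)* Put $G_k=e_k/v_{k+1}^2$ for $k<n$. Then $G_{n-1}\le2$ by (10). For $2\le k<n$, use Lemma 8 and (10), then Lemma 14, then Lemma 7, to get
$$\tfrac14\kappa_k^2\,e_{k-1}\le\rho_k^2\bigl(1-s_1(M_k)^2\bigr)\le4\theta_k^2v_k^2\le64\,e_kv_k^2 .$$
This says that $G_{k-1}\le256\,v_k^2\,G_k$. Therefore
$$G_1\le2\prod_{k=2}^{n-1}256\,v_k^2\le2\,(16C_0)^{2n-4}\;2^{-(n^2-n-2)} .$$

*(The first Bob)* Suppose that $S_{j1}>2$. Replace $A_j$ by a sharp observer using Lemma 21(ii), and apply Lemma 10 with $M=I$ and the sides exchanged. We get $\frac14S_{j1}^2\le1+f(B_1)$. By Lemma 8, $f(B_1)\le g(B_1)\le2e_1/\kappa_1^2=2G_1$. So $S_{j1}\le2+2G_1$. ∎

In the matching construction, the state and Alice's observables are those of Sasmal, Kanjilal and Pan [SKP24]. We use the Lüders rule and give each Bob his own measurement direction.

**Proposition 16.** *For every $n$ there is an experiment with one Alice and $n$ Bobs such that $S_{1k}\ge2+2^{-n^2-4n}$ for all $k$.*

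*Proof.* Put $t=2^{-n-1}$ and $\bar t=\sqrt{1-t^2}$. Let $\omega$ be given by the vector
$$\sqrt{\tfrac{1+t}2}\;|{+}{+}\rangle+\sqrt{\tfrac{1-t}2}\;|{-}{-}\rangle,\qquad|\pm\rangle=\tfrac1{\sqrt2}(|0\rangle\pm|1\rangle).$$
Then $T=\operatorname{diag}(1,-\bar t,\bar t)$ and $\omega(X\otimes1)=t$. Take
$$A_1=(\bar tZ+tX,\ \bar tZ-tX),\qquad B_k=\bigl(Z,\ 1-\delta_k+\delta_k\,\sigma(w_k)\bigr),$$
where $\delta_k=2^{(k+1)^2-(n+1)^2}$ and $w_k=(\sin\alpha_k,0,\cos\alpha_k)$ with $\alpha_k=\arcsin(2^{k+1}t)$. Writing $M=M_k$, we compute
$$\tfrac12\,\omega_{1k}(H(A_1,B_k))-1=t\,\delta_k\bigl((Mw_k)_1-t\bigr)-\bar t^{\,2}(1-M_{33}).\tag{11}$$

The second observable of $B_i$ has reversibility $\sqrt{1-\delta_i}\ge1-\delta_i$, and $\delta_{i+1}=8\cdot4^i\delta_i$. By (1), all entries of $K_{B_i}$ are nonnegative, and for $i<n$,
$$(K_{B_i})_{11}\ge\tfrac12(1-\delta_i),\qquad(K_{B_i})_{33}\ge1-\tfrac12\delta_i\sin^2\alpha_i=1-\tfrac14t^2\delta_{i+1}.$$
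A diagonal entry of a product of nonnegative matrices is at least the product of the corresponding diagonal entries. Since $\sum_{i<n}\delta_i\le\frac12$ and $\sum_{i\le k}\delta_i\le2\delta_k$, we get
$$M_{11}\ge2^{-k},\qquad1-M_{33}\le\tfrac12t^2\delta_k .$$
Hence $(Mw_k)_1\ge M_{11}\sin\alpha_k\ge2t$, and (11) gives $S_{1k}-2\ge t^2\delta_k\ge t^2\delta_1=2^{1-n^2-4n}$. ∎

*Proof of Theorem 3.* Part 1 follows from Propositions 11 and 13, as the longest chains have $m+n-1$ elements. Part 3 follows from Propositions 15 and 16.

In part 2, (c)⟹(b) is Proposition 13, and (b)⟹(a) is clear. For (a)⟹(c), take an experiment on $\omega$ whose violating set has $N\ge1$ elements. This set is a chain, so it has a largest element $(j,k)$. Each step of the chain leaves behind at least one active observer, so at least $N-1$ of the factors $K$ in (2) belong to active observers. By Lemma 9,
$$s_2(T_{jk})^2\le s_1(T_{jk})\,s_2(T_{jk})\le0.94^{N-1}.$$
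By Lemma 21(iv), $s_1(T_{jk})^2+s_2(T_{jk})^2>1$. It follows that $s_2(T)\ge s_2(T_{jk})>0$ and
$$s_1(T)^2\ge s_1(T_{jk})^2>1-0.94^{N-1}.$$
Since $N$ can be arbitrarily large, $s_1(T)=1$. ∎

## Remarks

**Remark 17.** The three parts of Theorem 3 relate to earlier work as follows.

1. Cheng, Liu, Baker and Hall [CLBH21] excluded the crossing pairs $(1,2)$ and $(2,1)$ when the first observers use equal strengths or orthogonal directions, provided that the observables are unbiased ($\beta=0$) or the marginals are maximally mixed. Proposition 11 needs none of these conditions. In [CLBH22] they excluded $(1,1)$ together with $(2,2)$ for unbiased observables of equal strengths or orthogonal directions. Example 4 uses biased observables, and we do not decide their separate conjecture for unbiased ones.

2. Brown and Colbeck [BC20] proved (c)⟹(a) and asked about the converse. Rao and Kanjilal [RK26] showed that a correlation coefficient of modulus one is necessary when all Bobs measure along the same two orthogonal directions. Our converse allows arbitrary observables on both sides.

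3. Brown and Colbeck gave evidence that the violations in their protocol decay doubly exponentially. The recursion in [SKP24], for a different update rule, already permits violations of size $2^{-O(n^2)}$. Part 3 gives a bound for all Lüders protocols and the optimal coefficient of $n^2$.

The construction in Section III borrows two ideas. Letting each observer dominate the disturbance of the earlier ones is from [BC20]. Pairing a sharp observable with a maximally biased one is from [SKP24], and is used on both sides in [SDR26].

**Remark 18.** Proposition 11 depends on three features of the setting.

- *Fair coins.* With strongly biased choices of measurement, all four pairs among two Alices and two Bobs can be violating [CLBH21].
- *No memory.* With a small register passed along each line, all $mn$ pairs can be violating [SDR26]. Four pairs are also obtained in [CSAR26], by combining outcome-dependent unitaries with the forwarding of outcomes.
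- *One qubit per side.* With several qubits on each side, violations are possible between arbitrarily many Alices and Bobs without the chain restriction [CLBH22].

**Remark 19.** The Lüders rule, which is the setting of [BC20] and [CLBH21], can be relaxed in Proposition 11. Suppose that measuring $a_x$ fixes the diagonal entries in its eigenbasis and multiplies the others by some $r'_x\in[0,r_x]$. The probabilistic projective measurements of [SKP24] are of this kind.

Then Lemmas 7 and 8 hold with $r'_x$ and $(1-r_x'^2)^{1/2}$ in place of $r_x$ and $d_x$. This substitution can only increase $f(A)$, so Lemma 10 remains true, and the proof of Proposition 11 goes through unchanged. The argument does not cover operations that depend on the outcome in an arbitrary way.

**Problem 20.** Is the violating set still a chain when the observers may use arbitrary instruments from a qubit to a qubit?

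## Appendix A: The CHSH operator

For contractions $P,Q$ we have $s_i(PMQ)\le s_i(M)$. The product $s_1(M)s_2(M)$ is the norm of the second exterior power of $M$. It is therefore submultiplicative, and $|Mv\times Mw|\le s_1(M)s_2(M)\,|v\times w|$.

Since $H(A,B)=(a_0+a_1)\otimes b_0+(a_0-a_1)\otimes b_1$, the statements below also hold with the sides exchanged. Part (iv) of the first lemma is the criterion of [HHH95].

**Lemma 21.** *Let $\omega$ be a state with correlation matrix $T$, and let $A,B$ be observers.*

- (i) *If $b_0$ and $b_1$ commute, then $S(\omega;A,B)\le2$.*
- (ii) *If $S(\omega;A,B)>2$, then $S(\omega;A,B')\ge S(\omega;A,B)$ for some sharp $B'$.*
- (iii) *For unit vectors $w_0,w_1$ there are orthonormal $z_0,z_1$ and $c_0,c_1\ge0$ with $c_0^2+c_1^2=1$ such that $w_0+w_1=2c_0z_0$ and $w_0-w_1=2c_1z_1$.*
- (iv) *If $S(\omega;A,B)>2$, then $s_1(T)^2+s_2(T)^2>1$.*

*Proof.* *(i)* In a common eigenbasis of $b_0$ and $b_1$, the operator $H(A,B)$ is a direct sum of blocks $(x+y)a_0+(x-y)a_1$ with $|x|,|y|\le1$. Each has norm at most $|x+y|+|x-y|\le2$.

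*(ii)* The affine function $(b_0,b_1)\mapsto\omega(H(A,B))$ attains its maximum at a pair of extreme observables. Each of these is sharp or $\pm1$, and (i) rules out $\pm1$.

*(iii)* The vectors $w_0\pm w_1$ are orthogonal, and their squared lengths add up to $4$.

*(iv)* By (ii) we may take both observers sharp. Then (iii) and Cauchy–Schwarz give
$$\tfrac12S\le c_0|Tz_0|+c_1|Tz_1|\le\bigl(|Tz_0|^2+|Tz_1|^2\bigr)^{1/2}\le\bigl(s_1(T)^2+s_2(T)^2\bigr)^{1/2}.\qquad∎$$

The last lemma is a form of Landau's identity for the square of the CHSH operator [Lan87].

**Lemma 22.** *For self-adjoint $q_0,q_1\in M_2$ and $y_0,y_1\in\mathbb R^3$ there is a state $\varphi$ of $M_2$ with*
$$\|q_0\otimes\sigma(y_0)+q_1\otimes\sigma(y_1)\|^2\le\varphi\Bigl(\sum_{x,x'}(y_x\cdot y_{x'})\,q_xq_{x'}\Bigr)+|y_0\times y_1|\,\bigl|\varphi(i[q_0,q_1])\bigr| .$$

*Proof.* Since $\sigma(v)\sigma(w)=v\cdot w+i\sigma(v\times w)$, the square of the operator on the left is
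$$\sum_{x,x'}(y_x\cdot y_{x'})\,q_xq_{x'}\otimes1\ +\ i[q_0,q_1]\otimes\sigma(y_0\times y_1).$$
This is block diagonal in an eigenbasis of $\sigma(y_0\times y_1)$, whose eigenvalues are $\pm|y_0\times y_1|$. Take a block of largest norm, and let $\varphi$ be the state given by a unit eigenvector for its largest eigenvalue. ∎
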